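\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{exampleA}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\bfa}{{\bf a}}
\newcommand{\la}{\lambda}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Cycles and bigraded Betti diagrams]
{Cycles and the cone of bigraded Betti diagrams in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boij and Fl{\o}ystad found the extremal rays of the cone of bigraded Betti
diagrams of artinian $\kk[x,y]$-modules whose resolutions are pure of a given
type in total degree. We give a short, self-contained proof of their theorem.
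The Herzog--K\"uhl equations say that a diagram is a circulation on a directed
graph, so the extremal diagrams are cycles. A resolution for each cycle is
built one vertex at a time, over any field.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{EFW}, D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman constructed
equivariant pure resolutions of artinian modules in characteristic zero. Over
$S=\kk[x,y]$ another construction, by monomial ideals, is due to M.~Boij and
J.~S\"oderberg \cite[Remark 3.2]{BS}. Both give bigraded resolutions. For
fixed differences $e_1,e_2$ between the total degrees of the three terms,
their bidegrees are in general not the same. Each set of bidegrees can,
however, be read from a closed walk on the integers.

\begin{exampleA}
Let $e_1=2$ and $e_2=3$, and consider two walks with steps $+2$ and $-3$:
\[ 0\to2\to4\to1\to3\to0, \qquad 0\to2\to4\to6\to3\to0. \]
Give a vertex $k$ the bidegree $(k,d-k)$ and a step $i\to j$ the bidegree
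$(i,d-j)$, with $d=4$ for the first walk and $d=6$ for the second. We get
\[
\begin{array}{c|c|c}
\text{steps } +2 & \text{vertices} & \text{steps } -3\\ \hline
(0,2),(2,0),(1,1) & (0,4),(2,2),(4,0),(1,3),(3,1) & (4,3),(3,4)\\
(0,4),(2,2),(4,0) & (0,6),(2,4),(4,2),(6,0),(3,3) & (6,3),(3,6)
\end{array}
\]
The rows list the generators of the resolutions
$S^3\leftarrow S^5\leftarrow S^2$ of \cite{EFW} and \cite{BS}, respectively.
\end{exampleA}

Let $P(e_1,e_2)$ be the positive cone generated by the bigraded Betti diagrams
of all artinian modules whose resolutions are pure in total degree, with
differences $e_1,e_2$. Throughout we write
\[ e_1=mq,\qquad e_2=mp,\qquad m=\gcd(e_1,e_2). \]
Boij and Fl{\o}ystad \cite{BF} attach a diagram $\beta_\la$, recalled in
\eqref{EqBeta} below, to each partition $\la$ contained in the region
\[ R(p,q)=\{(i,j)\in\NN^2 \mid pi+qj<(p-1)(q-1)\}. \]
Their main result \cite[Theorems 2.8 and 3.2]{BF} is the following.

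\begin{theoremA}
Each $\beta_\la$ is the Betti diagram of a resolution
$S^p\leftarrow S^{p+q}\leftarrow S^q$ of an artinian module. The twists
$\beta_\la(\bfa)$, for $\la$ in $R(p,q)$ and $\bfa\in\ZZ^2$, generate
$P(e_1,e_2)$ and span precisely its extremal rays. This cone is cut out by
nonnegativity and the Herzog--K\"uhl equations.
\end{theoremA}

We prove this in Theorems \ref{TheRays} and \ref{TheExist}, for all $e_1,e_2$
and every field $\kk$. We also show that every nonnegative integral pure
diagram satisfying the equations comes from a module, as is stated without
proof in \cite[Remark 3.3]{BF}.

The proof in \cite{BF}, the only earlier one we know, uses the linear span of
the diagrams, determined in \cite{Fl}, to pass to a polynomial identity. It
extracts two dual partitions from the jumps in the coefficients. The
resolutions then come from general matrices, through a series of lemmas on
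the shapes and ranks of their submatrices. Here the first part is replaced by
the decomposition of a circulation into cycles, and the second by an induction
on the length of a cycle. No result of \cite{BF}, \cite{Fl} or \cite{EFW} is
used.

Several ingredients have precedents. C.~Berkesch, D.~Erman and M.~Kummini
\cite[Section 5]{BEK} use a matching graph to give a sufficient condition for
a bigraded diagram to be extremal, and our argument that cycles are extremal
is essentially theirs. Closed curves through the Betti degrees of a module
also appear in \cite{BOST}. Cycle decomposition is classical \cite{FF}, as is
the passage between lattice paths and partitions under a diagonal; see
\cite{Bi} and \cite{MU}. Lemma \ref{LemVectors} was suggested by the inductive
construction of the positroid cell of a permutation \cite{Po,ABC}. The use of
the outermost entries of the matrices to prove exactness follows
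\cite[Section 3]{BF}.

Section 1 translates the Herzog--K\"uhl equations into the language of
circulations. Section 2 matches cycles with partitions and finds the extremal
rays of the cone defined by these equations. Section 3 constructs the
resolutions.

\section{Preliminaries}

Let $S=\kk[x,y]$, with $\deg x=(1,0)$ and $\deg y=(0,1)$. All modules are
finitely generated and $\ZZ^2$-graded.

\subsection{Betti diagrams and the Herzog--K\"uhl equations}

A \emph{diagram} $\beta$ is a finitely supported family of rational numbers
$\beta_{h,\bfa}$, where $h=0,1,2$ and $\bfa\in\ZZ^2$. We record it by the
Laurent polynomials
\[ B_h(t,u)=\sum_{\bfa}\beta_{h,\bfa}\,t^{a_1}u^{a_2}. \]
The twist $\beta(\bfa)$ is obtained by multiplying them by $t^{-a_1}u^{-a_2}$.
We call $\beta$ \emph{pure of level $d$} if $B_0,B_1,B_2$ are homogeneous of
degrees $d-e_1$, $d$, $d+e_2$. The Betti diagram of a module $M$ is the one
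for which the minimal free resolution has terms
$F_h=\bigoplus_\bfa S(-\bfa)^{\beta_{h,\bfa}}$. Thus $P(e_1,e_2)$ consists of
the nonnegative rational combinations of pure Betti diagrams, of any levels,
of artinian modules.

The Hilbert series of $M$ is $(B_0-B_1+B_2)/((1-t)(1-u))$. When $M$ is
artinian this is a Laurent polynomial, so the numerator vanishes for $u=1$
and for $t=1$. This gives the \emph{Herzog--K\"uhl equations}
\begin{equation}\label{EqHK}
\begin{aligned}
B_1(t,1)&=B_0(t,1)+B_2(t,1),\\
B_1(1,u)&=B_0(1,u)+B_2(1,u).
\end{aligned}
\end{equation}
Let $P'_d$ be the cone of nonnegative pure diagrams of level $d$ satisfying
\eqref{EqHK}, and put $P'(e_1,e_2)=\sum_{d}P'_d$. Then
$P(e_1,e_2)\subseteq P'(e_1,e_2)$. Different levels occupy disjoint sets of
coordinates, so the extremal rays of $P'(e_1,e_2)$ are those of the cones
$P'_d$.

\subsection{The circulation of a diagram}\label{SubCirc}

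Let $\Gamma$ be the directed graph with vertex set $\ZZ$, \emph{forward}
arrows $i\to i+e_1$ and \emph{backward} arrows $i\to i-e_2$. A
\emph{circulation} is a finitely supported assignment of nonnegative rational
weights to the arrows such that, at each vertex, the incoming and outgoing
weights have the same sum.

Fix $d$, and assign bidegrees to vertices and arrows by
\begin{equation}\label{EqDeg}
\deg k=(k,d-k),\qquad \deg(i\to j)=(i,d-j).
\end{equation}
The forward arrows, the vertices and the backward arrows then correspond
bijectively to the bidegrees of total degree $d-e_1$, $d$ and $d+e_2$. So a
pure diagram of level $d$ amounts to weights on these three sets, given by
$B_0$, $B_1$ and $B_2$ respectively.

\begin{lemma}\label{LemCirc}
Taking the weights of the arrows identifies $P'_d$ with the cone of
circulations on $\Gamma$.
\end{lemma}

\begin{proof}
The coefficient of $t^k$ in the first equation of \eqref{EqHK} says that the
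weight of the vertex $k$ is the sum of the weights of the arrows leaving $k$.
The coefficient of $u^{d-k}$ in the second says the same for the arrows
entering $k$.
\end{proof}

A \emph{cycle} is a closed directed walk of positive length without repeated
vertices, with no distinguished starting point. For a cycle $C$ in $\Gamma$,
let $\beta_{C,d}\in P'_d$ be the diagram with weight $1$ on the vertices and
arrows of $C$, and weight $0$ elsewhere. By \eqref{EqDeg}, the translate of
$C$ by an integer $c$ satisfies
\begin{equation}\label{EqTwist}
\beta_{C+c,\,d}=\beta_{C,0}(-c,\,c-d).
\end{equation}

\section{The positive cone of bigraded Betti diagrams}

We first list the cycles of $\Gamma$, and then show that they give the
extremal rays of $P'(e_1,e_2)$.

\subsection{Partitions}

A finite order ideal $T\subseteq\NN^2$ determines dual partitions
\[ \la_j=\#\{i\mid (i,j)\in T\},\qquad \mu_i=\#\{j\mid (i,j)\in T\}, \]
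and we say that $\la$ lies in $R(p,q)$ if $T\subseteq R(p,q)$. For
$0\le j<p$ and $0\le i<q$ put
\[ a_j=(p-1-j)q-p\la_j,\qquad b_i=(q-1-i)p-q\mu_i. \]
These are the exponents of the polynomials $A_T$ and $B_T$ of \cite{BF}. The
diagram $\beta_\la$, normalised to have level $0$, is defined by
\begin{equation}\label{EqBeta}
\begin{gathered}
B_0=u^{-e_1}\sum_{j=0}^{p-1}(t/u)^{ma_j},\qquad
B_2=t^{e_2}\sum_{i=0}^{q-1}(t/u)^{mb_i},\\
B_1=u^{e_1}B_0+u^{-e_2}B_2.
\end{gathered}
\end{equation}

\begin{lemma}\label{LemLength}
A closed walk in $\Gamma$ is a cycle if and only if it has $p$ forward and $q$
backward steps.
\end{lemma}

\begin{proof}
Since $p$ and $q$ are relatively prime, a closed walk of positive length has
$np$ forward and $nq$ backward steps for some $n\ge1$. If $n=1$ it is a cycle,
since a repeated vertex would give a shorter closed walk.

Conversely, suppose it is a cycle. For each of its vertices $k$, let $r_k$ be
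the number of forward steps among the $p+q$ steps following $k$. The average
of the $r_k$ is $p$, and the values at consecutive vertices differ by at most
one. Hence $r_k=p$ for some $k$. These $p+q$ steps lead back to $k$, so $n=1$.
\end{proof}

\begin{proposition}\label{PropPart}
There is a bijection $\la\mapsto C_\la$ from the partitions in $R(p,q)$ to the
cycles with least vertex $0$, and $\beta_{C_\la,0}=\beta_\la$.
\end{proposition}

\begin{proof}
Consider any walk from $0$ with $p$ forward and $q$ backward steps. By Lemma
\ref{LemLength}, the cycles in question are those among these walks that never
go below $0$. Number the backward steps $0,\dots,q-1$ from the start of the
walk, and the forward steps $0,\dots,p-1$ from its end. Put
\[ T=\{(i,j)\mid \text{backward step $i$ precedes forward step $j$}\}. \]
This is the usual bijection between lattice paths and order ideals in the
rectangle $[0,q-1]\times[0,p-1]$, and this rectangle contains $R(p,q)$.

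Forward step $j$ is preceded by $p-1-j$ forward and $\la_j$ backward steps, so
it starts at $ma_j$. Backward step $i$ is followed by $q-1-i$ backward and
$\mu_i$ forward steps, so it ends at $mb_i$. The least vertex of a closed walk
is the start of a forward step. Hence the walk never goes below $0$ if and
only if all $a_j\ge0$. This inequality is automatic when $\la_j=0$. Otherwise
it can be written
\[ p(\la_j-1)+qj<(p-1)(q-1), \]
which says that the last point $(\la_j-1,j)$ in row $j$ of $T$ lies in
$R(p,q)$. This gives the bijection.

The arrows of $C_\la$ are $ma_j\to ma_j+e_1$ and $mb_i+e_2\to mb_i$, and its
vertices are their tails. Their bidegrees \eqref{EqDeg} for $d=0$ are those
listed in \eqref{EqBeta}.
\end{proof}

\subsection{Decomposing}

The next lemma is standard, and we include its proof.

\begin{lemma}\label{LemDecomp}
Every circulation is a nonnegative combination of cycles, and the coefficients
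can be taken to be integers if the weights are. The extremal rays of the cone
of circulations are exactly the rays spanned by cycles.
\end{lemma}

\begin{proof}
If an arrow of positive weight enters a vertex, then one leaves it. So in a
nonzero circulation we can follow such arrows until a vertex repeats, which
gives a cycle. Subtract this cycle, multiplied by the least weight on it. What
remains is a circulation with smaller support, and the first claim follows by
induction. In particular every extremal ray is spanned by a cycle.

If a cycle is a sum of two circulations, both are supported on it. A
circulation supported on a cycle has the same weight on consecutive arrows,
so it is a multiple of the cycle. Thus every cycle is extremal.
\end{proof}

\begin{theorem}\label{TheRays}
The diagrams $\beta_\la(\bfa)$, for $\la$ in $R(p,q)$ and $\bfa\in\ZZ^2$,
generate $P'(e_1,e_2)$ and span precisely its extremal rays. Different pairs
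$(\la,\bfa)$ give different rays.
\end{theorem}

\begin{proof}
By Lemmas \ref{LemCirc} and \ref{LemDecomp}, the diagrams $\beta_{C,d}$
generate the cone and span precisely its extremal rays. Different pairs
$(C,d)$ have different supports. By Proposition \ref{PropPart}, each cycle is
$C_\la+c$ for a unique $\la$ and $c$. Its diagram is then
$\beta_\la(-c,c-d)$ by \eqref{EqTwist}, and $(c,d)\mapsto(-c,c-d)$ is a
bijection of $\ZZ^2$.
\end{proof}

\section{Existence of resolutions}

It remains to realise the cycles by modules.

\begin{proposition}\label{PropExist}
For every cycle $C$ in $\Gamma$ and every $d$, there is an artinian module
whose minimal free resolution
\[ S^p\overset{\phi}{\longleftarrow}S^{p+q}
\overset{\psi}{\longleftarrow}S^q \]
has Betti diagram $\beta_{C,d}$.
\end{proposition}

Together with Theorem \ref{TheRays}, the following consequence proves the
theorem of the introduction.

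\begin{theorem}\label{TheExist}
Every integral point of $P'_d$, in particular every $\beta_\la(\bfa)$, is the
Betti diagram of an artinian module. Hence $P(e_1,e_2)=P'(e_1,e_2)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{LemCirc} and \ref{LemDecomp}, such a point is a sum of diagrams
$\beta_{C,d}$. Take the direct sum of the modules given by Proposition
\ref{PropExist}.
\end{proof}

The coefficients of $\phi$ and $\psi$ are supplied by the next lemma. For the
sake of the induction we allow arrows of any length, and call $i\to j$ forward
if $i<j$ and backward if $i>j$. We write $v\cdot w=\sum_k v(k)w(k)$.

\begin{lemma}\label{LemVectors}
Let a directed cycle pass once through each element of a finite set
$W\subseteq\ZZ$, where $|W|\ge2$. Its arrows $\gamma$ can be given vectors
$v_\gamma\in\kk^W$ such that:
\begin{itemize}
\item[a.] $v_\gamma$ is nonzero at both ends of $\gamma$, and zero outside the
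closed interval between them;
\item[b.] $v_\gamma\cdot v_\delta=0$ whenever $\gamma$ is forward and $\delta$
is backward.
\end{itemize}
\end{lemma}

\begin{proof}
If $|W|=2$, take $(1,1)$ and $(1,-1)$. Otherwise let $n=\max W$, and let
$r\to n\to s$ be the arrows at $n$, so that $r\ne s$. Reversing all arrows
does not change the assertion, so we may assume $r<s$. Replace these two
arrows by the forward arrow $r\to s$. By induction we have vectors for the
shorter cycle, and we extend them by zero at $n$. Let $v$ be the vector of
$r\to s$.

Define $w\in\kk^W$ as follows. Put $w(k)=0$ for $k<s$, and $w(s)=w(n)=1$.
Choose the coordinates with $s<k<n$ in increasing order. If no forward arrow
ends at $k$, put $w(k)=0$. Otherwise exactly one forward arrow $\gamma$ ends
there, and $k$ is the last position where $v_\gamma$ is nonzero. So we can
choose $w(k)$ to make $v_\gamma\cdot w=0$, whatever the later coordinates are.
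The vectors of forward arrows ending before $s$ have support disjoint from
that of $w$. Thus $w$ is orthogonal to all the forward vectors except $v$,
while $v\cdot w=v(s)\neq0$.

Give $n\to s$ the vector $w$. Give $r\to n$ the vector $v'$ which agrees with
$v$ except that $v'(n)=-v(s)$, and keep the other vectors. Then (a) holds, and
$v'\cdot w=0$. The old backward vectors are orthogonal to $v$ and vanish at
$n$, so they are orthogonal to $v'$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropExist}]
Let $F_0,F_1,F_2$ be the free modules on the forward arrows, the vertices and
the backward arrows of $C$, with the bidegrees \eqref{EqDeg}. Their ranks are
$p$, $p+q$, $q$ by Lemma \ref{LemLength}. Choose vectors as in Lemma
\ref{LemVectors}. For a forward arrow $\gamma\colon i\to j$, a vertex $k$ and
a backward arrow $\delta\colon i'\to j'$, put
\[ \phi_{\gamma,k}=v_\gamma(k)\,x^{k-i}y^{j-k},\qquad
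   \psi_{k,\delta}=v_\delta(k)\,x^{i'-k}y^{k-j'}. \]
By (a) these entries lie in $S$. They define maps $\phi\colon F_1\to F_0$ and
$\psi\colon F_2\to F_1$ that preserve bidegrees. By (b),
\[ (\phi\psi)_{\gamma,\delta}
   =(v_\gamma\cdot v_\delta)\,x^{i'-i}y^{j-j'}=0. \]

List the forward arrows from left to right. By (a), the columns of $\phi$
indexed by their tails form a triangular matrix whose diagonal entries are
nonzero scalar multiples of $y^{e_1}$. The columns indexed by their heads form
one with $x^{e_1}$ in place of $y^{e_1}$. In the same way, the tails and heads
of the backward arrows index triangular submatrices of $\psi$, with $y^{e_2}$
and $x^{e_2}$ on the diagonals. So with $N=pe_1=qe_2$, both $\phi$ and $\psi$
have $x^N$ and $y^N$ among their maximal minors, up to nonzero scalars.

It follows that $x^N$ and $y^N$ annihilate $\coker\phi$, which is therefore
artinian. It also follows that $\phi$ and $\psi$ have ranks $p$ and $q$. Hence
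$\psi$ is injective, and over the field $\kk(x,y)$ its image is the kernel of
$\phi$. Let $z\in F_1$ satisfy $\phi(z)=0$, and write $z=\psi(z')$ with
$z'\in\kk(x,y)^q$. By Cramer's rule for the two submatrices of $\psi$, both
$x^Nz'$ and $y^Nz'$ have entries in $S$. Since $x^N$ and $y^N$ are coprime, so
does $z'$. The complex is thus a resolution of $\coker\phi$. It is minimal
because all its nonzero entries have positive degree.
\end{proof}

\begin{example}
Removing the largest vertex three times from $0\to2\to4\to1\to3\to0$ leaves
$0\to1\to0$. Starting from $v_{0\to1}=(1,1)$ and $v_{1\to0}=(1,-1)$, the
construction gives
\[
\phi=\begin{pmatrix}
y^2&xy&-x^2&0&0\\
0&y^2&-xy&x^2&0\\
0&0&y^2&0&x^2
\end{pmatrix},\qquad
\psi=\begin{pmatrix}
x^3&0\\ -x^2y&x^3\\ 0&x^2y\\ y^3&0\\ 0&-y^3
\end{pmatrix}.
\]
In every characteristic, this resolution has the bidegrees of the equivariant
one in the introduction.
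\end{example}

\end{document}
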